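\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Hi}{\mathscr{H}}
\newcommand{\Act}{\mathsf{S}}
\newcommand{\YM}{\mathsf{YM}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\DN}{\mathsf{D}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{hypothesis}[theorem]{Hypothesis}
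\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[The continuum limit of matrix gauge theories]{The continuum limit of matrix gauge theories and the dual modular propinquity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that classical gauge theory on fuzzy tori, which includes the twisted Eguchi-Kawai matrix model, converges to Yang-Mills theory on quantum tori. Every sequence of gauge fields with bounded Wilson action, on modules of bounded dimension, has a subsequence which converges strongly in $L^4$, up to gauge, to a connection on a finitely generated projective module. The Wilson actions $\Gamma$-converge to the Yang-Mills functional of Connes and Rieffel. This holds in dimensions two and three for every deformation parameter. In dimension four, it holds for all approximating sequences if, and only if, the parameter is not rational. Solutions of the matrix equations of motion converge smoothly, and their metrized quantum vector bundles converge for the dual modular Gromov-Hausdorff propinquity.
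\end{abstract}
\maketitle

\section{Introduction}

The dual modular propinquity of Latr\'emoli\`ere \cite{Lat-dual} is a distance between modules which carry the metric data of a connection. It belongs to a program, begun by Rieffel \cite{Rieffel04}, which seeks a precise meaning for the claim that field theories on matrix algebras converge to field theories on continuous spaces. Much of this program has been carried out for one object at a time. Fuzzy tori converge to quantum tori \cite{Lat-tori}, Heisenberg modules vary continuously \cite{Lat-Heis}, monopole bundles on the sphere have matrix counterparts \cite{Rieffel18}, and certain Dirac operators converge \cite{Lat-Dirac,Lat-twist}. A gauge theory, however, is an action functional on the space of \emph{all} connections, and its convergence is a statement about every configuration of bounded action. The purpose of this paper is to prove such a statement, in dimensions up to four.

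The theory in question is Wilson's lattice gauge theory \cite{Wilson} over a fuzzy torus with $d$ generators of order $n$. When the fuzzy torus is a full matrix algebra, a gauge field is just a family $W_1,\ldots,W_d$ of unitary $N\times N$ matrices, and its action is
\begin{equation}\label{tek-eq}
  \Act(W)=n^{4-\frac d2}\sum_{i<j}\|W_iW_j-z_{ij}W_jW_i\|_{\HS}^2
\end{equation}
for certain roots of unity $z_{ij}$. This is the twisted Eguchi-Kawai model \cite{GO}. Ambj{\o}rn, Makeenko, Nishimura and Szabo \cite{AMNS} proposed it as a regularization of Yang-Mills theory on quantum tori \cite{CR,CDS}, because a smooth connection can be discretized into matrices with nearly the same action. The difficulty lies in the converse. The matrices $W_j$ come with no bundle, no coordinates and no regularity, and the gauge group $U(N)$ grows without bound. It is not clear that matrices of bounded action have anything to do with a connection.

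We prove that they do. Let the fuzzy tori approach the quantum torus of parameter $\theta$, and assume either that $d\leq3$, or that $d=4$ and $\theta$ has an irrational entry. Theorem (\ref{compact-thm}) states that every sequence of gauge fields of bounded action and bounded dimension has a subsequence which converges, up to gauge, to a connection on a finitely generated projective module. The convergence is strong in $L^4$, the scale invariant norm in dimension four. Theorem (\ref{gamma-thm}) identifies the $\Gamma$-limit of the actions with the Yang-Mills functional. It follows that ground states converge to Yang-Mills minimizers, and that solutions of the equations of motion converge to Yang-Mills connections, both smoothly and for the dual modular propinquity (Corollaries (\ref{ground-cor}) and (\ref{prop-cor})). No bound is assumed on individual plaquettes, and the topology of the limit is part of the conclusion. In dimension four, the hypothesis on $\theta$ cannot be removed (Proposition (\ref{sharp-prop})).

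The model for these results is Uhlenbeck's compactness theorem \cite{Uhlenbeck}. Its proof patches together gauges on small balls, and a quantum torus has no small balls. We localize in frequency instead, and obtain an interpolation inequality for the endomorphisms of a module whose constants do not depend on the module. In dimension four, this inequality is exactly critical. It improves at small scales when $\theta$ is not rational, because the quantum torus then has no finite dimensional representation at which curvature could concentrate. We turn this improvement into compactness by means of the Wilson flow \cite{NN,Luscher10}.

Several ingredients are borrowed. Our use of the flow follows the work of R{\aa}de \cite{Rade} and Struwe \cite{Struwe} on manifolds, with derivative estimates in the manner of Bernstein and Shi \cite{Shi}. The absence of atoms in Lemma (\ref{atom-lemma}) is the familiar characterization of weak mixing \cite{BR}, and the $L^4$ bound in Theorem (\ref{flow-thm}) is a standard real interpolation argument. The idea that noncommutativity prevents instantons from shrinking to points is due to Nekrasov and Schwarz \cite{NS}, who worked on $\mathbb{R}^4$.

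Among earlier results, L\"uscher \cite{Luscher82} attached a bundle to an ordinary lattice gauge field whose plaquettes are all close to the identity. Griguolo and Seminara \cite{GS} solved the equations of motion of the two dimensional twisted model and studied their limits. Ioos, Kazhdan and Polterovich \cite{IKP} proved a rigidity theorem for almost representations of the quantum two-torus, under an operator norm bound on the defect. We know of no earlier compactness or $\Gamma$-convergence theorem for the action (\ref{tek-eq}).

Our results concern the classical theory, and the Gibbs measures only at very weak coupling. We do not construct the quantum field theory at fixed coupling. Nor do we describe the defects which appear in dimension four when $\theta$ is rational.

We begin with the definitions of gauge fields and of their convergence. We then establish derivative estimates for the Wilson flow, and prove that curvature does not concentrate along it. The compactness and $\Gamma$-convergence theorems follow. The last section treats the dual modular propinquity. All our limits are constructed directly, so no completeness theorem for a propinquity is needed.

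\section{Gauge Fields over Fuzzy and Quantum Tori}

\begin{convention}
We fix $d\in\{2,3,4\}$ and a real skew-symmetric $d\times d$ matrix $\theta$, which we call \emph{rational} when all its entries are rational. The index $n$ runs over an infinite set of integers, all at least $8$, and $h=1/n$. For each $n$, we fix a skew-symmetric matrix $\theta_n$ with entries in $h\Z$, and we assume $\theta_n\to\theta$. Constants $c,C,C_k$ may change from line to line. They never depend on $n$, and unless stated otherwise, they depend only on $d$ and $k$.
\end{convention}

\begin{definition}
The \emph{quantum torus} $\A_\infty$ is the universal C*-algebra generated by unitaries $U_1,\ldots,U_d$ with $U_iU_j=e^{2\pi i\theta_{ij}}U_jU_i$. The \emph{fuzzy torus} $\A_n$ is defined in the same way from $\theta_n$, with the additional relations $U_j^n=1$.
\end{definition}

\begin{notation}
We write $U^k=U_1^{k_1}\cdots U_d^{k_d}$ for $k\in\Z^d$. Each torus has a canonical faithful tracial state $\tau$, which we extend to matrices using the unnormalized matrix trace, and we set $\|x\|_p=\tau(|x|^p)^{1/p}$. The monomials $U^k$ form an orthonormal basis for $\|\cdot\|_2$, with $k\in\Z^d$ for $\A_\infty$, and with $k\in\Omega_n=\Z^d\cap(-\frac n2,\frac n2]^d$ for $\A_n$.

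On $\A_n$, we set $\alpha_v(U^k)=e^{2\pi ihk\cdot v}U^k$ for $v\in\Z^d$. We write $\alpha_j$ when $v$ is the $j$-th basis vector, and $\delta_j=(\alpha_j-\mathrm{id})/h$. On $\A_\infty$, we set $\delta_j(U^k)=2\pi ik_jU^k$. A matrix over $\A_\infty$ is \emph{smooth} when its Fourier coefficients decrease rapidly.
\end{notation}

We describe a connection by its values on the columns of a projection.

\begin{definition}\label{connection-def}
Let $e\in M_m(\A_\infty)$ be a smooth projection. A \emph{connection} on $e$ is a family $\omega=(\omega_1,\ldots,\omega_d)$ in $L^4(M_m(\A_\infty),\tau)$ such that $e\omega_j=\omega_j$ and $\omega_j+\omega_j^\ast=\delta_je$. Its \emph{curvature} is the formal Fourier series
\begin{equation}\label{curv-eq}
  F_{ij}=\delta_i\omega_j-\delta_j\omega_i+(\omega_i-\delta_ie)\omega_j-(\omega_j-\delta_je)\omega_i\text,
\end{equation}
and its \emph{Yang-Mills action} is $\YM(\omega)=\sum_{i<j}\|F_{ij}\|_2^2\in[0,\infty]$.
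\end{definition}

Equivalently, $\omega_j=e\delta_je+a_j$ with $a_j=ea_je$ skew-adjoint. When $\omega$ is smooth, $\nabla_j\xi=e\delta_j\xi+\omega_j\xi$ is the general Hermitian connection on the smooth vectors of the right module $e\A_\infty^m$, and $F_{ij}=[\nabla_i,\nabla_j]$. Thus $\YM$ is the functional of \cite{CR}. Its critical points solve the \emph{Yang-Mills equation} $\sum_i[\nabla_i,F_{ij}]=0$.

\begin{notation}
Let $\E$ be a finitely generated right Hilbert $\A_n$-module. We write $\B$ for its C*-algebra of endomorphisms and $\xi\eta^\ast$ for the map $\zeta\mapsto\xi\inner{\eta}{\zeta}$. The formula $\tau(\xi\eta^\ast)=\tau(\inner{\eta}{\xi})$ defines a faithful trace on $\B$, and $\dim\E=\tau(1_\B)$. The module norm is $\|\cdot\|$, and $\Hi$ is the Hilbert space given by $\E$ with the norm $\|\xi\|_2=\tau(\inner{\xi}{\xi})^{1/2}$. The algebra $\B$ acts faithfully on $\Hi$, and $\|b\xi\|_2\leq\|b\|_2\|\xi\|$.
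\end{notation}

\begin{definition}
A \emph{gauge field} on $\E$ is a family $T=(T_1,\ldots,T_d)$ of linear bijections of $\E$ such that
\[
  T_j(\xi a)=T_j(\xi)\alpha_j(a)\quad\text{and}\quad\inner{T_j\xi}{T_j\eta}=\alpha_j(\inner{\xi}{\eta})\text.
\]
Its \emph{plaquettes} are the unitaries $P_{ij}=T_iT_jT_i^{-1}T_j^{-1}\in\B$. Its \emph{curvature} is $F_{ij}=(P_{ij}-1)/h^2$, and its \emph{Wilson action} is $\Act(T)=\sum_{i<j}\|F_{ij}\|_2^2$.
\end{definition}

\begin{example}\label{tek-ex}
If $\theta_n=0$, we recover ordinary lattice gauge theory on $(\Z/n\Z)^d$. If $n\theta_n$ is invertible modulo $n$, then $\A_n$ is the algebra of matrices of size $n^{d/2}$, and $\alpha_j$ is the conjugation by a unitary $\Gamma_j$, with $\Gamma_i\Gamma_j=z_{ij}\Gamma_j\Gamma_i$. A module is then a space of $N\times n^{d/2}$ matrices, of dimension $Nn^{-d/2}$. Its gauge fields are the maps $T_j\xi=W_j\xi\Gamma_j^\ast$ with $W_j\in U(N)$, and their action is given by Expression (\ref{tek-eq}).
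\end{example}

To compare gauge fields with connections, we must choose a gauge.

\begin{definition}
A \emph{presentation} of a gauge field $T$ on $\E$ is a module map $V:\A_n^m\to\E$ with $VV^\ast=1$. It defines the projection $e=V^\ast V$, and matrices $u_j,\omega_j\in M_m(\A_n)$ by
\[
  V^\ast T_jV\xi=u_j\alpha_j(\xi)\quad\text{and}\quad u_j=e+h\omega_j\text.
\]
We call $\omega$ the \emph{potential} of $T$ in this presentation.
\end{definition}

We have $u_ju_j^\ast=e$ and $u_j^\ast u_j=\alpha_j(e)$. Conversely, any such partial isometries define a gauge field on $e\A_n^m$. Expanding these relations, and the identity $h^2F_{ij}T_jT_i=T_iT_j-T_jT_i$, we obtain
\begin{gather}
  e\omega_j=\omega_j\text,\qquad\omega_j+\omega_j^\ast+h\omega_j^\ast\omega_j=\delta_je\text,\label{constraint-eq}\\
  V^\ast F_{ij}V\,u_j\alpha_j(u_i)=\delta_i\omega_j-\delta_j\omega_i+(\omega_i-\delta_ie)\alpha_i(\omega_j)-(\omega_j-\delta_je)\alpha_j(\omega_i)\text.\label{lattice-curv-eq}
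\end{gather}
The $L^2$ norm of the left side of (\ref{lattice-curv-eq}) is $\|F_{ij}\|_2$.

\begin{definition}
Let $x_n\in M_m(\A_n)$, with Fourier coefficients indexed by $\Omega_n$ and extended by zero to $\Z^d$. We say that $x_n\to x$ \emph{smoothly} when these coefficients converge to those of $x$ in the Schwartz space $\mathscr{S}(\Z^d,M_m)$. We say that $x_n\to x$ \emph{in $L^4$} when, for all $\varepsilon>0$, there exists a smoothly convergent sequence $y_n\to y$ with $\|x-y\|_4\leq\varepsilon$ and $\limsup_n\|x_n-y_n\|_4\leq\varepsilon$.
\end{definition}

\begin{lemma}\label{conv-lemma}
\begin{enumerate}
\item If all iterated differences $\delta_{j_1}\cdots\delta_{j_k}x_n$, $k\geq0$, are bounded in norm as $n\to\infty$, then $(x_n)$ has a smoothly convergent subsequence. Every smoothly convergent sequence satisfies such bounds.
\item Smooth convergence commutes with sums, products, adjoints and the maps $\delta_j$. If $x_n\to x$ smoothly, then $\alpha_j(x_n)\to x$ smoothly, and $\tau(x_n)$, $\|x_n\|_2$, $\|x_n\|_4$ and $\|x_n\|$ converge to the corresponding values for $x$.
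\item If $x_n\to x$ and $y_n\to y$ in $L^4$, then $x_n^\ast\to x^\ast$ and $\alpha_j(x_n)\to x$ in $L^4$. Each Fourier coefficient of $x_n$, $\delta_jx_n$ and $x_ny_n$ converges to that of $x$, $\delta_jx$ and $xy$.
\item If $x_n^l\to x^l$ smoothly for each $l$, and if $\lim_l\limsup_n\|x_n-x_n^l\|_4=0$, then $(x^l)$ has a limit $x$ in $L^4$, and $x_n\to x$ in $L^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The norm of an element dominates each of its Fourier coefficients, and is dominated by the sum of their norms. Moreover, $4|k_j|\leq|e^{2\pi ihk_j}-1|/h\leq2\pi|k_j|$ on $\Omega_n$. This gives (1), since bounded subsets of the Schwartz space are relatively compact.

The algebraic part of (2) follows by dominated convergence, and gives the convergence of all moments $\tau((x_n^\ast x_n)^p)$. Hence $\|x\|\leq\liminf\|x_n\|$. On the other hand, any sequence of states of $M_m(\A_n)$ has a subsequence which converges on all matrix multiples of monomials. The limit is positive on trigonometric polynomials, so it extends to a state of $M_m(\A_\infty)$. Applying this to states which attain the norm of $x_n^\ast x_n$, we get $\limsup\|x_n\|\leq\|x\|$.

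Assertion (3) follows from (2) and H\"older's inequality. In (4), the sequence $(x^l)$ is Cauchy because $\|x^l-x^{l'}\|_4=\lim_n\|x_n^l-x_n^{l'}\|_4$.
\end{proof}

\section{The Wilson Flow}

In this section, the relation $h=1/n$ plays no role, and $h$ may be any number in $(0,1]$. This will allow us to rescale.

\begin{notation}
Let $T$ be a gauge field, let $\mathcal{I}=\{\pm1,\ldots,\pm d\}$, and set $T_{-j}=T_j^{-1}$. Conjugation by $T_i$ is a trace preserving automorphism $\gamma_i$ of $\B$. A word $w$ in the letters of $\mathcal{I}$ similarly defines an automorphism $\gamma_w$. We set
\[
  D_i=\frac{\gamma_i-\mathrm{id}}{h}\text,\qquad\Delta=\frac1{h^2}\sum_{i\in\mathcal{I}}(\gamma_i-\mathrm{id})=-\sum_{i=1}^dD_iD_{-i}\text.
\]
For $I=(i_1,\ldots,i_k)\in\mathcal{I}^k$, we write $|I|=k$ and $D_I=D_{i_1}\cdots D_{i_k}$. We set
\[
  |b|_k=\max_{|I|=k}\|D_Ib\|\quad\text{and}\quad\|b\|_{(k)}=\max_{l\leq k}|b|_l\text.
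\]
For a finite family, such as $F=(F_{ij})$, these norms denote the maximum over the family. The algebra $M_m(\A_n)$ is given the norms of the trivial gauge field $\alpha$ on $\A_n^m$.
\end{notation}

\begin{lemma}\label{calculus-lemma}
For all $a,b\in\B$ and $k\in\N$:
\begin{enumerate}
\item $|b|_k\leq(2/h)^k\|b\|$ and $\|\gamma_ib\|_{(k)}\leq3\|b\|_{(k)}$,
\item $\|ab\|_{(k)}\leq C_k\sum_{l\leq k}\|a\|_{(l)}\|b\|_{(k-l)}$,
\item if $b$ is normal with spectrum in a compact set $K$, and $f$ is holomorphic near $K$, then $\|f(b)\|_{(k)}$ is bounded in terms of $f$, $K$, $k$ and $\|b\|_{(k)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality is clear. For the second, write $D_I\gamma_ib=D_Ib+hD_ID_ib$, and bound the outermost factor $hD_{i_1}$ by $2$. Assertion (2) follows by induction from $D_i(ab)=(D_ia)\gamma_i(b)+aD_ib$. Assertion (3) follows from the Cauchy formula and the identity $D_i(y^{-1})=-y^{-1}(D_iy)\gamma_i(y^{-1})$, applied to resolvents.
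\end{proof}

\begin{definition}
Set $G_{ij}=\frac12(F_{ij}-F_{ij}^\ast)$ and $Y_j=-\sum_{i=1}^dD_{-i}G_{ij}$. The \emph{Wilson flow} is the differential equation $\dot T_j=hY_jT_j$, for $j\in\{1,\ldots,d\}$.
\end{definition}

The elements $Y_j$ are skew-adjoint, and the gauge fields on $\E$ form a compact manifold. So the flow exists for all time.

\begin{lemma}\label{evolution-lemma}
The critical points of $\Act$ are the gauge fields with $Y=0$. Along the Wilson flow,
\begin{equation}\label{energy-eq}
  \frac{d}{dt}\Act(T)=-2\sum_j\|Y_j\|_2^2\text.
\end{equation}
Moreover, $(\partial_t-\Delta)F_{ij}$ is a linear combination, depending only on $d$, $i$ and $j$, of products
\[
  h^{2p-4}\,\gamma_{w_1}(F_{i_1j_1})\cdots\gamma_{w_p}(F_{i_pj_p})\quad\text{with }p\geq2\text.
\]
\end{lemma}

\begin{proof}
Consider any variation $\dot T_j=hX_jT_j$ with $X_j\in\B$ skew-adjoint. Then
\begin{equation}\label{plaquette-eq}
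  \dot P_{ij}=h(X_i+\gamma_iX_j)P_{ij}-hP_{ij}(\gamma_jX_i+X_j)\text.
\end{equation}
We have $\Act=2h^{-4}\sum_{i<j}\Re\,\tau(1-P_{ij})$ and $G_{ji}=-G_{ij}$. Therefore
\[
  \dot\Act=-2\sum_{i,j}\tau((D_iX_j)G_{ij})=2\sum_j\tau(X_jY_j)\text,
\]
which proves the first two claims.

Let $\mathsf{R}$ be the commutator subgroup of the free group on $d$ generators, and let $\mathsf{J}$ be the augmentation ideal of $\C[\mathsf{R}]$. A gauge field maps $\C[\mathsf{R}]$ to $\B$, and we first compute in $\C[\mathsf{R}]$. Put $x_{ij}=P_{ij}-1\in\mathsf{J}$. The quotient $\mathsf{J}/\mathsf{J}^2$ is the abelianization of $\mathsf{R}$ tensored with $\C$, which is the space of $1$-cycles of the Cayley graph of $\Z^d$. On this space, $\gamma_k$ acts by translation, and $x_{ij}$ is the boundary of a unit square. So modulo $\mathsf{J}^2$, the maps $\gamma_k$ commute, $x_{ji}\equiv-x_{ij}$, and
\[
  (\gamma_k-1)x_{ij}+(\gamma_i-1)x_{jk}+(\gamma_j-1)x_{ki}\equiv0\text,
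\]
the last relation coming from the faces of a cube. Now $h^3Y_j$ is a fixed element of $\mathsf{J}$, congruent to $\sum_k(1-\gamma_k^{-1})x_{kj}$. By Expression (\ref{plaquette-eq}), $h^4\dot F_{ij}$ is also a fixed element of $\mathsf{J}$, and
\[
  h^4\dot F_{ij}\equiv\sum_k(1-\gamma_k^{-1})\big((\gamma_i-1)x_{kj}-(\gamma_j-1)x_{ki}\big)\equiv\sum_k(1-\gamma_k^{-1})(\gamma_k-1)x_{ij}\text.
\]
The right side is $h^4\Delta F_{ij}$. Finally, $\mathsf{R}$ is generated as a monoid by the conjugates of the plaquettes. So every element of $\mathsf{J}^2$ is a polynomial, with no term of degree less than two, in the elements $\gamma_w(x_{kl})=h^2\gamma_w(F_{kl})$.
\end{proof}

\begin{lemma}\label{commutator-lemma}
Let $T(t)$ be either a solution of the Wilson flow, or constant. If $|I|=k\geq1$ and $b\in\B$, then
\begin{gather*}
  \|[\partial_t,D_I]b\|\leq C_k\sum_{l=1}^{k}\|F\|_{(l)}\|b\|_{(k-l)}\text,\\
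  \|[\Delta,D_I]b\|\leq C_k\sum_{l_1+l_2+l_3=k}\|F\|_{(l_1)}\|b\|_{(l_2)}\big(1+\|F\|_{(l_3)}\big)\text.
\end{gather*}
\end{lemma}

\begin{proof}
Both commutators are sums of terms $D_{I'}[\,\cdot\,,D_j]D_{I''}$ with $|I'|+|I''|=k-1$. Along the flow, for $j>0$, we have
\[
  [\partial_t,D_j]b=[Y_j,\gamma_jb]\quad\text{and}\quad[\partial_t,D_{-j}]b=-\gamma_{-j}[Y_j,b]\text,
\]
with $\|Y\|_{(l)}\leq C\|F\|_{(l+1)}$. For the second estimate, we use
\[
  [\Delta,D_j]=-\sum_i\big(D_i[D_{-i},D_j]+[D_i,D_j]D_{-i}\big)\text.
\]
For $i,j\in\mathcal{I}$, the commutator $T_iT_jT_i^{-1}T_j^{-1}$ equals $1+h^2F'$, where $F'$ is the image of a component of $F$ by some $\gamma_w$ with $w$ of length at most two. With $b'=\gamma_j\gamma_ib$, we get $[D_i,D_j]b=F'b'+b'F'^\ast+h^2F'b'F'^\ast$. We conclude by Lemma (\ref{calculus-lemma}).
\end{proof}

The next lemma is Bernstein's method. Its maximum principle uses states in place of points.

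\begin{lemma}\label{bernstein-lemma}
Let $T(t)$ be a $C^1$ family of gauge fields and let $b(t)$ be a finite $C^1$ family in $\B$, for $0\leq t\leq t_1\leq1$. Assume that $\|(\partial_t-\Delta)D_Ib\|\leq\Lambda\|b\|_{(|I|)}$ whenever $|I|\leq k+1$. Then
\[
  \|b(t)\|_{(k)}+\sqrt t\,\|b(t)\|_{(k+1)}\leq C\|b(0)\|_{(k)}\text,
\]
where $C$ depends only on $d$, $k$, $\Lambda$ and the size of the family.
\end{lemma}

\begin{proof}
Let $Q_l$ be the sum of the elements $(D_Ib)^\ast D_Ib$ over $|I|\leq l$ and over the family. Its norm is comparable to $\|b\|_{(l)}^2$. From the identity
\[
  \Delta(x^\ast x)=x^\ast\Delta x+(\Delta x)^\ast x+\sum_{i\in\mathcal{I}}(D_ix)^\ast D_ix\text,
\]
we get $(\partial_t-\Delta)Q_l\leq-Q_{l+1}+C\|Q_l\|$ for $l\leq k+1$. So $\Theta=Q_k+tQ_{k+1}$ satisfies $(\partial_t-\Delta)\Theta\leq C\|\Theta\|$.

If $\varphi$ is a state with $\varphi(\Theta(t))=\|\Theta(t)\|$, then $\varphi(\Delta\Theta(t))\leq0$, since each $\gamma_i$ is an isometry. The function $\|\Theta\|$ is Lipschitz. Wherever it is differentiable, its derivative is $\varphi(\dot\Theta)$, which is at most $C\|\Theta\|$. Gronwall's lemma completes the proof.
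\end{proof}

\begin{proposition}\label{shi-prop}
Let $\ell>0$. If a solution of the Wilson flow satisfies $\|F\|\leq\mu\leq\ell^{-2}$ on $[t-\ell^2,t]$, then $|F(t)|_k\leq C_k\ell^{-k}\mu$ for all $k\in\N$.
\end{proposition}

\begin{proof}
If $\ell<h$, this is Assertion (1) of Lemma (\ref{calculus-lemma}). Otherwise, replace $h$ by $h/\ell$ and the time $s$ by $s/\ell^2$. This preserves the flow and multiplies $F$ by $\ell^2$. So we may assume that $\ell=1$, that $\mu\leq1$, and that the interval is $[0,1]$.

Suppose that $\|F\|_{(k)}\leq C_k\mu$ on $[1-2^{-k},1]$, which holds for $k=0$. Let $|I|\leq k+1$. By Lemmas (\ref{calculus-lemma}), (\ref{evolution-lemma}) and (\ref{commutator-lemma}), the norm of $(\partial_t-\Delta)D_IF$ is bounded by a sum of products of norms $\|F\|_{(l)}$, whose orders $l$ add up to at most $|I|$. At most one factor has order greater than $k$. So this sum is at most $C\|F\|_{(|I|)}$. Lemma (\ref{bernstein-lemma}) now gives $\|F\|_{(k+1)}\leq C_{k+1}\mu$ on $[1-2^{-k-1},1]$, and we conclude by induction.
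\end{proof}

\section{Non-concentration of the Curvature}

We return to $h=1/n$. We first measure how much a state of a torus resembles a point.

\begin{notation}
Let $\varphi$ be a state of $\A_n$ or of $\A_\infty$, with GNS vector $\zeta$. The map $k\mapsto U^k\otimes\overline{U^k}$ is a unitary representation of $\Z^d$, since the cocycle cancels. Let $\nu_\varphi$ be its spectral measure for the vector $\zeta\otimes\overline\zeta$. Thus $\nu_\varphi$ is the probability measure on $\T^d=\mathbb{R}^d/\Z^d$ whose Fourier coefficients are $|\varphi(U^k)|^2$. For $\A_n$, it is supported on $h\Z^d/\Z^d$. We set
\[
  \kappa_n(r)=\sup\left\{\nu_\varphi([-r,r]^d):\varphi\text{ is a state of }\A_n\right\}\leq1\text.
\]
\end{notation}

\begin{hypothesis}\label{main-hyp}
Either $d\leq3$, or $d=4$ and $\theta$ is not rational.
\end{hypothesis}

\begin{lemma}\label{atom-lemma}
Under Hypothesis (\ref{main-hyp}), $\lim_{r\to0}\limsup_{n\to\infty}r^{4-d}\kappa_n(r)=0$.
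\end{lemma}

\begin{proof}
Only the case $d=4$ needs a proof. If the claim fails, then along a subsequence, there exist $r_n\to0$ and states $\varphi_n$ with $\nu_{\varphi_n}([-r_n,r_n]^d)\geq c>0$. We may assume that $\varphi_n(U^k)\to\varphi(U^k)$ for all $k$, where $\varphi$ is a state of $\A_\infty$. Then $\nu_{\varphi_n}\to\nu_\varphi$ weakly, so $\nu_\varphi(\{0\})\geq c$.

Hence $U^k\otimes\overline{U^k}$ has a nonzero invariant vector. Equivalently, a nonzero Hilbert-Schmidt operator $x$ commutes with the GNS representation of $\varphi$. An eigenspace of $x^\ast x$ for a nonzero eigenvalue is then a representation of $\A_\infty$ of some finite dimension $N\geq1$. Taking determinants in the defining relations shows that $N\theta$ has integer entries, a contradiction.
\end{proof}

To transfer this information from $\A_n$ to $\B$, we average parallel transports.

\begin{notation}
For $v\in\Z^d$, we set $T_v=T_1^{v_1}\cdots T_d^{v_d}$, which is a unitary of $\Hi$. Reordering the factors shows that $T_vT_w=R(v,w)T_{v+w}$, where $R(v,w)\in\B$ is a product of at most $|v|_1|w|_1$ conjugates of plaquettes. Therefore
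\begin{equation}\label{stokes-eq}
  \|R(v,w)-1\|\leq h^2|v|_1|w|_1\|F\|\text.
\end{equation}
A \emph{kernel} is a function $f:\Z^d\to\B$ whose support contains no two points congruent modulo $n$. We set
\[
  K_f=\sum_vf(v)T_v\quad\text{and}\quad[f]=\Big(\sum_v\|f(v)\|^2\Big)^{1/2}\text.
\]

For $0<r\leq\frac18$, let $L=\lceil r/h\rceil$. Let $p_r$ be the law of the difference of two independent uniform points of $\{0,\ldots,L-1\}^d$, and let $M_r=K_{p_r}$. The function $p_r$ is supported where $h|w|_\infty<r$, it is bounded by $(h/r)^d$, and its Fourier transform is nonnegative.
\end{notation}

\begin{lemma}\label{parseval-lemma}
If $f$ is a kernel and $\eta\in\E$, then:
\begin{enumerate}
\item $n^{-d}\sum_{k\in\Omega_n}\|K_f(\eta U^k)\|_2^2=\sum_v\|f(v)T_v\eta\|_2^2$,
\item the Hilbert-Schmidt norm of $K_f$ on $\Hi$ satisfies $\|K_f\|_{\HS}^2=n^d\sum_v\|f(v)\|_2^2$,
\item $\|K_f\eta\|\leq n^{d/2}[f]\,\|\eta\|_2$.
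\end{enumerate}
\end{lemma}

\begin{proof}
We have $K_f(\eta U^k)=\big(\sum_ve^{2\pi ihk\cdot v}f(v)T_v\eta\big)U^k$, and right multiplication by $U^k$ is unitary on $\Hi$. So (1) is Parseval's identity.

Choose $\eta_i\in\E$ with $\sum_i\eta_i\eta_i^\ast=1$. The vectors $\eta_iU^k$ form a Parseval frame of $\Hi$, and $\sum_i(T_v\eta_i)(T_v\eta_i)^\ast=1$ for all $v$. Summing (1) over $i$ gives (2).

Last, let $\xi=K_f\eta$. For all $b\in\B$, we have by (2)
\[
  \tau(b\xi\xi^\ast b^\ast)=\|K_{bf}\eta\|_2^2\leq n^d[f]^2\|\eta\|_2^2\,\tau(bb^\ast)\text.
\]
Hence $\|\xi\|^2=\|\xi\xi^\ast\|\leq n^d[f]^2\|\eta\|_2^2$.
\end{proof}

The following interpolation inequality is our key estimate. Its constants do not depend on the module.

\begin{proposition}\label{gn-prop}
There exist $c,C>0$ such that, if $0<r\leq c$ and $r^2\|F\|\leq c$, then for all $b\in\B$:
\[
  \|b\|\leq C\big(r^{-d}\kappa_n(r)\big)^{1/2}\|b\|_2+Cr|b|_1\text.
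\]
\end{proposition}

\begin{proof}
Write $p=p_r$ and $M=M_r$. We first bound the norm of $bM$ on $\Hi$. Let $\|\xi\|_2=1$ and $x=\inner{\xi}{\xi}$. By convexity,
\[
  \inner{M\xi}{M\xi}\leq\sum_wp(w)\inner{T_w\xi}{T_w\xi}=\sum_wp(w)\alpha_w(x)\text.
\]
The Fourier coefficients of $x$ are $\overline{\varphi'(U^k)}$, where $\varphi'$ is the state $\tau(x\,\cdot)$. So for any state $\varphi$,
\begin{align*}
  \varphi(\inner{M\xi}{M\xi})
  &\leq\frac12\sum_{k\in\Omega_n}\widehat p(k)\big(|\varphi(U^k)|^2+|\varphi'(U^k)|^2\big)\\
  &=\frac{n^d}2\sum_wp(w)\,(\nu_\varphi+\nu_{\varphi'})(\{hw\})\leq r^{-d}\kappa_n(r)\text.
\end{align*}
Since $\|bM\xi\|_2\leq\|b\|_2\|M\xi\|$, we obtain
\begin{equation}\label{bM-eq}
  \|bM\|_{\Hi\to\Hi}\leq\big(r^{-d}\kappa_n(r)\big)^{1/2}\|b\|_2\text.
\end{equation}
If $L=1$, then $M=1$ and we are done. We now assume $L\geq2$, so that $hL\leq2r$.

It remains to show that $b$ nearly attains its norm on vectors which $M$ barely moves. Let $L'=32dL$, and let $\psi$ be the indicator function of $\{0,\ldots,L'-1\}^d$, normalized so that $[\psi]=1$. Choose $\eta$ with $\|\eta\|_2=1$ and $\|b\eta\|_2=\|b\|$, and set $\xi_k=K_\psi(\eta U^k)$. For a family $(\zeta_k)_{k\in\Omega_n}$ in $\Hi$, write $\mathsf{N}(\zeta_k)=(n^{-d}\sum_k\|\zeta_k\|_2^2)^{1/2}$. For $c$ small, all the functions below are kernels.

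By Lemma (\ref{parseval-lemma}), $\mathsf{N}(\xi_k)=1$. Since $\|T_v^{-1}bT_v-b\|\leq h|v|_1|b|_1$, the same lemma gives
\[
  \mathsf{N}(b\xi_k)=\Big(\sum_v\psi(v)^2\|bT_v\eta\|_2^2\Big)^{1/2}\geq\|b\|-Cr|b|_1\text.
\]
If $p(w)\neq0$, then $T_wK_\psi-K_\psi=K_f$, where $f(v)=\psi(v-w)R(w,v-w)-\psi(v)$. By Inequality (\ref{stokes-eq}), for $c$ small,
\[
  [f]\leq\Big(\frac{2dL}{L'}\Big)^{1/2}+d^2h^2LL'\|F\|\leq\frac14+Cr^2\|F\|\leq\frac12\text.
\]
Thus $\mathsf{N}(T_w\xi_k-\xi_k)\leq\frac12$, and averaging over $w$ gives $\mathsf{N}(M\xi_k-\xi_k)\leq\frac12$. Therefore
\[
  \|b\|-Cr|b|_1\leq\mathsf{N}(b\xi_k)\leq\|bM\|_{\Hi\to\Hi}+\tfrac12\|b\|\text,
\]
and Inequality (\ref{bM-eq}) concludes the proof.
\end{proof}

We can now prove that the Wilson flow regularizes a gauge field in a uniform time, while moving it very little in $L^4$.

\begin{theorem}\label{flow-thm}
Assume Hypothesis (\ref{main-hyp}). For all $E>0$ and $\varepsilon\in(0,1]$, there exist $t_0>0$ and $n_0$ with the following property. If $n\geq n_0$, if $T(0)$ is a gauge field on any module over $\A_n$, and if $\Act(T(0))\leq E$, then its Wilson flow satisfies, for all $t\in(0,t_0]$ and $k\in\N$:
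\[
  |F(t)|_k\leq C_k\,\varepsilon\,t^{-1-\frac k2}\quad\text{and}\quad\frac1h\big\|T_j(t)T_j(0)^{-1}-1\big\|_4\leq C\varepsilon^{\frac12}E^{\frac14}\text.
\]
\end{theorem}

\begin{proof}
We claim that $t\|F(t)\|\leq\varepsilon$ on $[0,t_0]$. Suppose that the maximum of $t\|F(t)\|$ on this interval exceeds $\varepsilon$, and is attained at $t_1$. Set $\mu=\|F(t_1)\|$ and $\ell^2=\varepsilon/(2\mu)$, so that $\ell^2\leq t_1/2$. On $[t_1-\ell^2,t_1]$, we have $\|F\|\leq2\mu\leq\ell^{-2}$. So $|F(t_1)|_1\leq C\mu/\ell$ by Proposition (\ref{shi-prop}).

Apply Proposition (\ref{gn-prop}) to the largest component of $F(t_1)$, with $r=c'\ell$. For a small enough constant $c'\leq1$, and for $t_0\leq1$, its hypotheses hold and its last term is at most $\mu/2$. Since the action decreases along the flow, we get $\mu^2\leq CEr^{-d}\kappa_n(r)$. Now $\mu=\varepsilon c'^2/(2r^2)$ and $r\leq\sqrt{t_0}$, so
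\[
  \varepsilon^2\leq CE\,r^{4-d}\kappa_n(r)\leq CE\,(\sqrt{t_0})^{4-d}\kappa_n(\sqrt{t_0})\text.
\]
By Lemma (\ref{atom-lemma}), this is false for a suitable $t_0$ and all large $n$. Our claim is proved. The bounds on $|F(t)|_k$ follow from Proposition (\ref{shi-prop}) with $\ell^2=t/2$.

Next, write
\[
  \frac1h\big(T_j(t)T_j(0)^{-1}-1\big)=\int_0^ty(s)\,ds\text,\quad\text{where }y(s)=Y_j(s)T_j(s)T_j(0)^{-1}\text.
\]
We have $\|y(s)\|\leq C\varepsilon s^{-3/2}$, and $\int_0^t\|y\|_2^2\leq E$ by Identity (\ref{energy-eq}). Expand the fourth power of the $L^4$ norm as a quadruple integral. In each term, estimate the factors at the two latest times in operator norm, and the other two in $L^2$. This gives
\begin{align*}
  \Big\|\int_0^ty\Big\|_4^4
  &\leq24\int_{t>s_1>s_2>s_3>s_4>0}\|y(s_1)\|\,\|y(s_2)\|\,\|y(s_3)\|_2\,\|y(s_4)\|_2\\
  &\leq C\varepsilon^2\int_0^t\|y(s)\|_2\Big(\frac1s\int_0^s\|y\|_2\Big)ds\leq C\varepsilon^2E\text,
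\end{align*}
by the inequalities of Cauchy-Schwarz and Hardy.
\end{proof}

\section{Compactness and Convergence of the Action}

We first find good presentations for gauge fields whose curvature is bounded with all its differences. A module map $V:\A_n^m\to\E$ is a corner of an endomorphism of $\E\oplus\A_n^m$. We define $D_IV$, $\Delta V$ and $\|V\|_{(k)}$ using the gauge field $T\oplus\alpha$, whose curvature is $F\oplus0$. If $V$ is a presentation, then its potential is $\omega_j=V^\ast D_jV$.

\begin{proposition}\label{frame-prop}
Let $\rho>0$ and let $(\Lambda_k)_{k\in\N}$ be positive numbers. There exist $m\in\N$ and $(\Lambda_k')_{k\in\N}$ such that, for all $n$, every gauge field with $\dim\E\leq\rho$ and $\|F\|_{(k)}\leq\Lambda_k$ for all $k$ has a presentation $V:\A_n^m\to\E$ with $\|V\|_{(k)}\leq\Lambda_k'$ for all $k$.
\end{proposition}

\begin{proof}
In this proof, constants may depend on $\rho$ and $(\Lambda_k)$. Let $\psi(v)$ be the positive multiple of $\max\{0,\frac18-h|v|_\infty\}$ such that $n^{d/2}[\psi]=1$, and let $K=K_\psi$. By Lemma (\ref{parseval-lemma}), $\|bK\|_{\HS}=\|b\|_2$ for all $b\in\B$. If $h|w|_\infty\leq\frac18$, then by Inequality (\ref{stokes-eq}), both $T_wK-K$ and $KT_w-K$ are of the form $K_f$ with $n^{d/2}[f]\leq Ch|w|_1$. Consequently, for $r\leq\frac18$ and $i\in\mathcal{I}$,
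\begin{equation}\label{frame-eq}
  \|bK(1-M_r)\|_{\HS}\leq Cr\|b\|_2\quad\text{and}\quad\|T_iK\zeta-K\zeta\|\leq Ch\|\zeta\|_2\text.
\end{equation}
Fix $r$ with $Cr\leq\frac15$, and let $\Pi$ be the spectral projection of $M_r^\ast M_r$ for $[\frac14,1]$. Its rank is at most $4\|M_r\|_{\HS}^2\leq4r^{-d}\rho$. Since $M_r(1-\Pi)$ has norm at most $\frac12$,
\[
  \|bK(1-\Pi)\|_{\HS}\leq\|bK(1-M_r)\|_{\HS}+\tfrac12\|bK\|_{\HS}\leq\tfrac7{10}\|b\|_2\text.
\]
Let $m=\lceil4r^{-d}\rho\rceil$. Let $\zeta_1,\ldots,\zeta_m$ be an orthonormal basis of the range of $\Pi$, completed with zeros, and let $\Xi:\A_n^m\to\E$ send the $i$-th basis vector to $K\zeta_i$. For all $b\in\B$,
\[
  \tau(b\,\Xi\Xi^\ast b^\ast)=\|bK\Pi\|_{\HS}^2\in\left[\tfrac12\|b\|_2^2,\|b\|_2^2\right]\text.
\]
So $\frac12\leq\Xi\Xi^\ast\leq1$. Moreover, $\|\Xi\|_{(1)}\leq C$ by (\ref{frame-eq}).

We now smooth $\Xi$. Let $\Xi_s=e^{s\Delta}\Xi$, for the fixed gauge field $T\oplus\alpha$. This is again a map from $\A_n^m$ to $\E$, of norm at most $1$, since $e^{s\Delta}$ is an average of the automorphisms $\gamma_w$. By Lemma (\ref{commutator-lemma}), Lemma (\ref{bernstein-lemma}) applies to $\Xi_s$ for every $k$. For $k=1$, it gives $\|\Delta\Xi_s\|\leq Cs^{-1/2}$, and thus $\|\Xi_s-\Xi\|\leq C\sqrt s$. Fix $s\in(0,1]$ so that this is at most $\frac1{10}$. Applying Lemma (\ref{bernstein-lemma}) on $k$ successive intervals of length $s/k$, we get $\|\Xi_s\|_{(k)}\leq C_k$. As $\frac13\leq\Xi_s\Xi_s^\ast\leq1$, Lemma (\ref{calculus-lemma}) shows that $V=(\Xi_s\Xi_s^\ast)^{-1/2}\Xi_s$ is the desired presentation.
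\end{proof}

We are ready for the main theorem of this paper.

\begin{theorem}\label{compact-thm}
Assume Hypothesis (\ref{main-hyp}). For each $n$, let $T_n$ be a gauge field on a module $\E_n$ over $\A_n$. Assume that
\[
  \sup_n\dim\E_n<\infty\quad\text{and}\quad\sup_n\Act(T_n)<\infty\text.
\]
After passing to a subsequence, there exist $m\in\N$ and presentations $V_n:\A_n^m\to\E_n$, with projections $e_n$ and potentials $\omega_n$, such that:
\begin{enumerate}
\item $e_n$ converges smoothly to a projection $e\in M_m(\A_\infty)$, and $\omega_n$ converges in $L^4$ to a connection $\omega$ on $e$.
\item For all $t>0$, the potential $\omega_n(t)$ of the Wilson flow of $T_n$ at time $t$ converges smoothly to a connection $\omega(t)$ on $e$. These connections solve the Yang-Mills flow $\dot\omega_j=\sum_i[\nabla_i,F_{ij}]$, and $\omega(t)\to\omega$ in $L^4$ as $t\to0$.
\item If each $T_n$ is a critical point of $\Act$, then $\omega_n\to\omega$ smoothly, and $\omega$ solves the Yang-Mills equation.
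\end{enumerate}
\end{theorem}

\begin{proof}
Since the action decreases along the flow, Theorem (\ref{flow-thm}) can be applied from any starting time. So for all large $n$, each norm $\|F_n(t)\|_{(k)}$ is bounded, uniformly in $n$ and in $t$ outside of any neighborhood of $0$. Let $V_n$ be the presentation of $T_n(1)$ given by Proposition (\ref{frame-prop}). We use the same map $V_n$ at all times.

The family $T_n(t)\oplus\alpha$ is a Wilson flow, and $V_n$ does not depend on $t$. By Lemma (\ref{commutator-lemma}), if $|I|=k\geq1$, then
\[
  \|\partial_tD_IV_n\|\leq C_k\|F_n\|_{(k)}\|V_n\|_{(k-1)}\text,
\]
where the differences are taken at time $t$. By induction on $k$, each $\|V_n\|_{(k)}$ is bounded, uniformly in $n$ and for $t$ in compact subsets of $(0,\infty)$. By Lemma (\ref{calculus-lemma}), the same holds for
\[
  e_n=V_n^\ast V_n\text,\qquad\omega_{n,j}(t)=V_n^\ast D_jV_n\text,\qquad\dot\omega_{n,j}(t)=V_n^\ast Y_j\gamma_j(V_n)\text.
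\]
By Lemma (\ref{conv-lemma}) and the Arzel\`a-Ascoli theorem, we may pass to a subsequence so that $e_n\to e$ and $\omega_n(t)\to\omega(t)$ smoothly for all $t>0$. Then $e$ is a projection, and $\omega(t)$ is a connection on $e$ by (\ref{constraint-eq}).

For $t>0$, we have $u_{n,j}(t)\to e$ smoothly. So by (\ref{lattice-curv-eq}), $V_n^\ast F_{n,ij}(t)V_n$ converges smoothly to the curvature of $\omega(t)$. Furthermore, if $b_n=e_nb_ne_n\to b$ smoothly, then
\[
  \frac1h\big(u_{n,j}\alpha_j(b_n)u_{n,j}^\ast-b_n\big)\longrightarrow e(\delta_jb)e+\omega_jb+b\omega_j^\ast=[\nabla_j,b]\text.
\]
Thus, in our presentations, $D_{\pm j}$ tends to $\pm[\nabla_j,\cdot\,]$. It follows that $\dot\omega_{n,j}(t)\to\sum_i[\nabla_i,F_{ij}]$. Integrating in time, we see that $\omega(t)$ solves the Yang-Mills flow.

Now
\[
  \omega_{n,j}(t)-\omega_{n,j}(0)=\frac1hV_n^\ast\big(T_{n,j}(t)T_{n,j}(0)^{-1}-1\big)V_n\,u_{n,j}(0)\text.
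\]
By Theorem (\ref{flow-thm}), $\lim_{t\to0}\limsup_n\|\omega_n(t)-\omega_n(0)\|_4=0$. By Lemma (\ref{conv-lemma}), $\omega(t)$ has a limit $\omega$ in $L^4$ as $t\to0$, and $\omega_n\to\omega$ in $L^4$. The conditions of Definition (\ref{connection-def}) are closed in $L^4$, so $\omega$ is a connection on $e$. This proves (1) and (2). Assertion (3) follows from (2), since critical points are stationary for the flow.
\end{proof}

We now show that the Wilson actions $\Gamma$-converge, in the topology for which we just proved compactness.

\begin{theorem}\label{gamma-thm}
Let $e\in M_m(\A_\infty)$ be a smooth projection. There exist projections $e_n\in M_m(\A_n)$ converging smoothly to $e$. For any such sequence, and any connection $\omega$ on $e$:
\begin{enumerate}
\item if $T_n$ are gauge fields on $e_n\A_n^m$ whose potentials converge to $\omega$ in $L^4$, then $\YM(\omega)\leq\liminf_n\Act(T_n)$,
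\item for $n$ large, there exist gauge fields $T_n$ on $e_n\A_n^m$ whose potentials converge to $\omega$ in $L^4$, with $\lim_n\Act(T_n)=\YM(\omega)$. If $\omega$ is smooth, then the potentials can be chosen to converge smoothly.
\end{enumerate}
\end{theorem}

\begin{proof}
Truncating the Fourier series of $e$ and taking real parts gives self-adjoint elements $x_n\to e$ smoothly, with $\|x_n^2-x_n\|\to0$. Let $e_n$ be the spectral projection of $x_n$ for $(\frac12,\infty)$. The norms $\|e_n\|_{(k)}$ are bounded by Lemma (\ref{calculus-lemma}), and $\|e_n-x_n\|\to0$. So $e_n\to e$ smoothly.

Under the assumption of (1), each Fourier coefficient of the right side of (\ref{lattice-curv-eq}) converges to the corresponding coefficient of (\ref{curv-eq}), by Lemma (\ref{conv-lemma}). Fatou's lemma gives (1).

For (2), write $\omega_j=e\delta_je+a_j$, and assume first that $\omega$ is smooth. Choose skew-adjoint elements $a_{n,j}=e_na_{n,j}e_n$ converging smoothly to $a_j$. Set $q=\alpha_j(e_n)$ and $z=q(\delta_je_n)^2q$, so that $qe_nq=q-h^2z$. For $n$ large, let
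\[
  u_{n,j}=\exp(ha_{n,j})\,e_nq\,(1-h^2z)^{-1/2}\text.
\]
Then $u_{n,j}^\ast u_{n,j}=q$ and $u_{n,j}u_{n,j}^\ast\leq e_n$, with equality since $\tau(q)=\tau(e_n)$. So we have defined a gauge field. By Lemma (\ref{calculus-lemma}), its potential is $e_n\delta_je_n+a_{n,j}+O(h)$ in every norm $\|\cdot\|_{(k)}$. Thus it converges smoothly to $\omega_j$, and the action converges by (\ref{lattice-curv-eq}).

In general, let $a_j^l=e\,\sigma_l(a_j)\,e$, where $\sigma_l$ is the $l$-th Fej\'er mean. These define smooth connections $\omega^l\to\omega$ in $L^4$. If $\YM(\omega)<\infty$, then $\delta_ia_j-\delta_ja_i\in L^2$, because the quadratic terms in (\ref{curv-eq}) lie in $L^2$. By the Leibniz rule, $\delta_ia_j^l-\delta_ja_i^l\to\delta_ia_j-\delta_ja_i$ in $L^2$, and so $\YM(\omega^l)\to\YM(\omega)$. We apply the smooth case to each $\omega^l$, and let $l$ tend to infinity slowly enough with $n$. If $\YM(\omega)=\infty$, the same diagonal sequence works, by (1).
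\end{proof}

The hypothesis in Theorem (\ref{compact-thm}) is sharp in dimension four.

\begin{proposition}\label{sharp-prop}
Let $d=4$ and let $\theta$ be rational. There exist a sequence $\theta_n\to\theta$, and gauge fields of bounded action on the free modules $\A_n$, for which no subsequence satisfies Assertion (1) of Theorem (\ref{compact-thm}).
\end{proposition}

\begin{proof}
Let $q$ be a common denominator of the entries of $\theta$. Let $n\geq2q$ run over the multiples of $q$, and set $\theta_n=\theta$. The central elements $U_j^q$ generate a copy of $C((\Z/\frac nq\Z)^4)$, on which the maps $\alpha_j$ act by translations. Let $z$ be one of its minimal projections, so that $\tau(z)=(q/n)^4$. Set $T_1=(1-2z)\alpha_1$ and $T_j=\alpha_j$ for $j>1$. Then $P_{1j}=1-2z-2\alpha_j(z)$ for $j>1$. So $\Act(T)=24q^4$, while $\|P_{12}-1\|=2$.

On the other hand, nonzero projections of $M_m(\A_n)$ have trace at least $n^{-4}$, so $h\|x\|\leq\|x\|_4$. If potentials $\omega_n$ converge in $L^4$, then $h\|\omega_n\|\to0$. If, in addition, $e_n$ converges smoothly, then the plaquettes converge to $1$ in norm, a contradiction.
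\end{proof}

Compactness can also fail for the matrix model itself. Let $d=4$, and let $h$ be the value of the entries $(1,2)$ and $(3,4)$ of $\theta_n$, with the other entries above the diagonal equal to zero. In Example (\ref{tek-ex}), take $N=1$. The action is $2n^2|1-e^{2\pi i/n}|^2$, which tends to $8\pi^2$, the action of one instanton. Yet the dimensions $n^{-2}$ of these nonzero modules tend to zero, which is impossible along a smoothly convergent sequence of projections.

We conclude this section with the behavior of ground states.

\begin{corollary}\label{ground-cor}
Assume Hypothesis (\ref{main-hyp}). Let $\E_n$ be modules of bounded dimension which carry gauge fields, and let $s_n$ be the minimum of $\Act$ on $\E_n$.
\begin{enumerate}
\item If $(s_n)$ is bounded and $\Act(T_n)-s_n\to0$, then any limit $\omega$ given by Theorem (\ref{compact-thm}) is smooth and minimizes $\YM$ on $e$. Along the subsequence, $s_n\to\YM(\omega)$.
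\item Assume that $(s_n)$ is bounded, and that $\beta_n/(n^d\log n)\to\infty$. Let $T_n$ be random, with density proportional to $e^{-\beta_n\Act}$ for the Haar measure. Then (1) applies to $(T_n)$ almost surely.
\item If $\dim\E_n$ converges to a number which is not in $\tau(K_0(\A_\infty))$, then $s_n\to\infty$.
\item Assume that $\theta$ is not rational and that $\tau$ is injective on $K_0(\A_\infty)$. If $\dim\E_n\to\tau(p)$ for a smooth projection $p$ and $(s_n)$ is bounded, then $s_n$ converges to the minimum of $\YM$ on $p$. Both conditions hold for $\E_n=p_n\A_n^m$ when $p_n\to p$ smoothly.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\omega'$ is any connection on $e$, then Theorem (\ref{gamma-thm}) gives
\[
  \YM(\omega)\leq\liminf s_n\leq\limsup s_n\leq\YM(\omega')\text.
\]
By Identity (\ref{energy-eq}), $\sum_j\|\omega_{n,j}(1)-\omega_{n,j}(0)\|_2^2\leq\Act(T_n)-s_n$. So $\omega=\omega(1)$ is smooth, and (1) is proved.

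For (2), note that Theorem (\ref{compact-thm}) bounds the number of generators of $\E_n$, so the algebra $\B$ has linear dimension $O(n^d)$. The gauge fields within $n^{-5}$ of a minimizer, in operator norm, have action at most $s_n+O(1/n)$. By a volume estimate, they have Haar measure at least $\exp(-O(n^d\log n))$. For $\varepsilon>0$, the probability that $\Act(T_n)>s_n+\varepsilon$ is thus at most $\exp(-\beta_n\varepsilon/2+O(n^d\log n))$ for $n$ large. The Borel-Cantelli lemma applies.

Assertion (3) follows from Theorem (\ref{compact-thm}), since $\dim\E_n=\tau(e_n)\to\tau(e)$. In (4), every limit $e$ has the same class as $p$ in $K_0(\A_\infty)$. When $\theta$ is not rational, projections with the same class are equivalent \cite[Theorem 7.1]{Rieffel88}, and the equivalence can be chosen smooth. We conclude by (1) and Theorem (\ref{gamma-thm}).
\end{proof}

The assumptions on $\theta$ in Assertion (4) hold for almost every $\theta$, by Elliott's computation of the trace on $K_0$ \cite{Elliott}.

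\section{Convergence for the Dual Modular Propinquity}

We recall the notions we need from \cite{Lat-dual}, for the usual Leibniz inequalities. That paper uses left modules, to which we pass by conjugation.

A \emph{metrized quantum vector bundle} is a Hilbert module over a Leibniz quantum compact metric space $(\A,\Lip)$, together with a densely defined norm $\DN$. This norm dominates the module norm, has a compact unit ball, and bounds the values of $\Lip$ on the real and imaginary parts of $\inner{\xi}{\eta}$ by $2\DN(\xi)\DN(\eta)$. A \emph{modular tunnel} between two such objects is a third one, together with Hilbert module morphisms onto both, for which the given $\Lip$ and $\DN$ are the quotients of its own. Its \emph{extent} is the larger of the Hausdorff distances, for the Monge-Kantorovich metric, from its state space to the two given state spaces. The \emph{dual modular propinquity} $\mathsf{\Lambda}^{\ast\mathsf{mod}}$ is the infimum of these extents.

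\begin{definition}
If $T$ is a gauge field on $\E$, then $\mathrm{qvb}(T)$ is the module $\E$ over $\A_n$, endowed with
\[
  \Lip(a)=\max_j\|\delta_ja\|\quad\text{and}\quad\DN(\xi)=\max_j\left\{\|\xi\|,\tfrac1h\|T_j\xi-\xi\|\right\}\text.
\]
If $\omega$ is a smooth connection on $e$, then $\mathrm{qvb}(\omega)$ is the module $e\A_\infty^m$. Here we use the same formulas on smooth elements, with $\nabla_j$ in place of $(T_j-1)/h$, and we let $\Lip$ and $\DN$ be the gauge functionals of the closures of the resulting unit balls.
\end{definition}

The Leibniz inequalities follow from the product rules for $\delta_j$. The compactness conditions follow from Fej\'er approximation, as in \cite{Rieffel98} and in the next proof. So these are metrized quantum vector bundles.

\begin{theorem}\label{prop-thm}
If gauge fields $T_n$ have presentations whose projections $e_n$ and potentials $\omega_n$ converge smoothly to $e$ and $\omega$, then
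\[
  \lim_{n\to\infty}\mathsf{\Lambda}^{\ast\mathsf{mod}}\big(\mathrm{qvb}(T_n),\mathrm{qvb}(\omega)\big)=0\text.
\]
\end{theorem}

\begin{proof}
By Lemma (\ref{conv-lemma}), the algebras $\A_n$ and $\A_\infty$ form a separable unital continuous field over the one point compactification of our index set, for which the monomials are continuous sections. Its fibers are nuclear. By Blanchard's theorem \cite[Theorem 3.2]{Blanchard}, such a field embeds unitally in the constant field with fiber $\mathcal{O}_2$. So there exist faithful unital representations $\pi_n$ and $\pi_\infty$ on one Hilbert space such that $\pi_n(U^k)\to\pi_\infty(U^k)$ in norm for all $k$.

Identify the module of $T_n$ with $e_n\A_n^m$. Write $e_\infty=e$ and $\omega_\infty=\omega$, and let $\alpha_j$ be the identity when $n=\infty$. For $n\leq\infty$, let $\mathcal{D}_n$ be the image by $\pi_n$ of the unit ball of $\DN_n$. We claim that $\mathcal{D}_n\to\mathcal{D}_\infty$ for the Hausdorff distance. In what follows, constants may depend on the given sequence.

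For any smooth $\xi\in\A_n^m$, the covariant derivative of $e_n\xi$ is
\begin{equation}\label{cov-eq}
  e_n\delta_j\xi+\omega_{n,j}\alpha_j(\xi)\text.
\end{equation}
Let $\xi=e_n\xi$ be a smooth element at which the formula defining $\DN_n$ is at most $1$. Then $\|\delta_j\xi\|\leq C$. Given $\varepsilon>0$, choose a Fej\'er kernel on $\T^d$ whose first absolute moment is at most $\varepsilon$. Let $\xi'$ be the average of the translates of $\xi$ under the dual action against this kernel, restricted to the $n$-torsion points when $n$ is finite and large. The elements $\xi$, $e_n$ and $\omega_n$ are uniformly Lipschitz for the dual action. So by Expression (\ref{cov-eq}), $\|e_n\xi'-\xi\|\leq C\varepsilon$, and the formula defining $\DN_n$ is at most $1+C\varepsilon$ at $e_n\xi'$.

Now $\xi'$ lies in a bounded set of trigonometric polynomials with a fixed finite support, which we may regard as elements of any of our tori. Uniformly for $\xi'$ in this set, $\pi_n(e_n\xi')$ and the image by $\pi_n$ of Expression (\ref{cov-eq}) converge to their values at $n=\infty$. So, for $n$ large, every point of $\mathcal{D}_n$ is within $C\varepsilon$ of $(1+C\varepsilon)\mathcal{D}_\infty$, and conversely. This proves our claim.

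The same argument, with $e_n=1$ and $\omega_n=0$, and taking real parts, applies to the sets $\mathcal{L}_n=\pi_n(\{a=a^\ast:\Lip_n(a)\leq1,\ \tau(a)=0\})$. Choose $\lambda_n\to0$ larger than the Hausdorff distances from $\mathcal{D}_n$ to $\mathcal{D}_\infty$ and from $\mathcal{L}_n$ to $\mathcal{L}_\infty$. On $\A_n\oplus\A_\infty$ and on its Hilbert module $e_n\A_n^m\oplus e\A_\infty^m$, set
\begin{align*}
  \Lip(a,b)&=\max\left\{\Lip_n(a),\Lip_\infty(b),\lambda_n^{-1}\|\pi_n(a)-\pi_\infty(b)\|\right\}\text,\\
  \DN(\xi,\eta)&=\max\left\{\DN_n(\xi),\DN_\infty(\eta),\lambda_n^{-1}\|\pi_n(\xi)-\pi_\infty(\eta)\|\right\}\text.
\end{align*}
The Leibniz inequalities hold because $\pi_n$ and $\pi_\infty$ are $\ast$-morphisms. The compactness conditions are inherited from the two summands. By the choice of $\lambda_n$, the quotients of $\Lip$ and $\DN$ on each summand are the given ones. So we have built a modular tunnel.

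Last, extend a state of one summand to all bounded operators, and restrict it to the other summand. The two states are within $\lambda_n$ of each other for the Monge-Kantorovich metric of $\Lip$. By convexity, the extent of our tunnel is at most $\lambda_n$.
\end{proof}

Together with Theorem (\ref{compact-thm}), this gives a compactness theorem for the dual modular propinquity, whose only hypotheses are bounds on the dimension and on the action.

\begin{corollary}\label{prop-cor}
Let $(T_n)$ be as in Theorem (\ref{compact-thm}). Along a subsequence, for every $t>0$, the bundles $\mathrm{qvb}(T_n(t))$ converge for the dual modular propinquity to $\mathrm{qvb}(\omega(t))$. If each $T_n$ is a critical point of the Wilson action, then along this subsequence, $\mathrm{qvb}(T_n)$ converges to the bundle of a Yang-Mills connection $\omega$ on a finitely generated projective module over $\A_\infty$, and $\Act(T_n)\to\YM(\omega)$.
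\end{corollary}

\begin{proof}
Apply Theorem (\ref{prop-thm}) to Assertions (2) and (3) of Theorem (\ref{compact-thm}). The action converges by (\ref{lattice-curv-eq}), since the potentials converge smoothly.
\end{proof}

\end{document}
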